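\documentclass[12pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\ind}{index}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\rmd}{\mathrm{d}}
\newcommand{\rme}{\mathrm{e}}
\newcommand{\rmi}{\mathrm{i}}

\begin{document}

\title{The index theorem for quantum graphs\\ from Parseval's identity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
On a compact quantum graph with scale-invariant vertex conditions the
Laplacian factors as $H=A^*A$. Fulling, Kuchment and Wilson showed that
the constant term of its heat trace is half the index of $A$, or a
quarter of the trace of the vertex scattering matrix. A short proof of
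this theorem is given here. Parseval's identity, applied to the
indicator function of an interval in the middle of each edge, shows that
the \emph{sum} of the heat traces of $A^*A$ and $AA^*$ has no constant
term. Their \emph{difference} is the index, and the theorem follows. No
heat kernel is constructed, no paths are summed, and no estimate is made
near a vertex. The remainder is bounded explicitly in terms of the total
length and the shortest edge.
\end{abstract}

\section{Introduction}\label{sec:intro}

A \emph{quantum graph} $\Gamma$ consists of intervals (edges) joined at
their ends (vertices), together with a self-adjoint differential
operator $H$. Here $H$ acts as $-\rmd^2/\rmd x^2$, and the graph is
\emph{compact}: it has finitely many edges, each of finite length $L_e$.
Loops and multiple edges are permitted, and there are no isolated
vertices. We write $V$ and $E$ for the numbers of vertices and edges,
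$L=\sum_eL_e$ for the total length and $\ell=\min_eL_e$. General
background can be found in \cite{BK}.

The heat trace is $\Tr K=\sum_n\rme^{-\lambda_nt}$, where $\lambda_n$
are the eigenvalues of $H$. For Kirchhoff vertex conditions, Roth
\cite{Roth} found that the constant term in its expansion as $t\to0$ is
$\frac12(V-E)$. Fulling, Kuchment and Wilson \cite{FKW} recognized this
as a case of an index theorem. For all scale-invariant conditions one
has $H=A^*A$ with $A$ of first order, and
\begin{equation}\label{intro}
 \text{constant term of }\Tr K
 =\frac14\sum_\alpha S_{\alpha\overline\alpha}=\frac12\ind A,
\end{equation}
where $S$ is the scattering matrix of the graph.

The substance of \eqref{intro} is the evaluation of the constant term.
The argument of \cite{FKW}, taken from \cite{BHW}, expands the heat
kernel over all paths in $\Gamma$ and then collapses the sum over closed
non-periodic paths by induction; path expansions are also the method of
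\cite{Roth,KPS}. A second route applies the argument principle to the
secular determinant \cite{KSm,Kurasov,BE}, and needs the order of its
zero at the origin. A third approximates the heat kernel by gluing
kernels of star graphs \cite{Rue}, or works from the resolvent kernel
\cite{BER}. Each of these follows waves through the vertices, and the
index is recognized in the answer afterwards.

We obtain the index directly. Let $\Tr K'$ be the heat trace of
$H'=AA^*$. As in the argument of McKean and Singer \cite{MS},
$\Tr K-\Tr K'=\ind A$, so it suffices to show that $\Tr K+\Tr K'$ has no
constant term. The eigenfunctions of $H$ and $H'$ come in pairs $f$ and
$f'/k$, and $|f|^2+|f'/k|^2$ is constant along each edge. Hence the sum
of the traces can be computed at the midpoints of the edges, where
Parseval's identity is all that is needed.

The individual ingredients are old. Combining Parseval's identity with a
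mean value formula for eigenfunctions is Il'in's method \cite{Ilin}, and
writing a function as a superposition of Fej\'er kernels is P\'olya's
device \cite{Polya}. The closest work on graphs is that of Borthwick,
Harrell and Jones \cite{BHJ}, who derive from the path expansion a trace
formula for the amplitudes of Kirchhoff eigenfunctions on one edge. Also,
the sum rule \eqref{sumrule} below is a consequence of the full trace
formula, from which similar rules were deduced in \cite{Kurasov,LS}. What
appears to be new is that this rule has a direct proof of a few lines and
already implies \eqref{intro}.

Section~\ref{sec:interval} shows the idea on an interval, and
section~\ref{sec:graphs} collects standard material on quantum graphs,
with proofs. The new argument is in section~\ref{sec:index}.
Section~\ref{sec:secular}, which is independent of it, recovers the
result of \cite{FKW} on the secular determinant.
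Section~\ref{sec:concl} closes with some remarks.

\section{The interval}\label{sec:interval}

Let $A=\rmd/\rmd x$ on $H^1(0,L)$, so that $H$ is the Neumann and $H'$
the Dirichlet Laplacian. Both have the eigenvalues $(n\pi/L)^2$,
$n\ge1$, and $H$ also has the eigenvalue $0$. Together the two spectra
form that of a circle of length $2L$. By Poisson summation,
\[
 \Tr K+\Tr K'=\frac{2L}{\sqrt{4\pi t}}
 \Bigl(1+2\sum_{n\ge1}\rme^{-n^2L^2/t}\Bigr),
 \qquad\text{while}\qquad \Tr K-\Tr K'=1 .
\]
The constant terms are therefore $\frac12$ and $-\frac12$. On a general
graph the eigenvalues are not explicit. What survives is the identity
$\cos^2+\sin^2=1$ between a Neumann eigenfunction and its Dirichlet
partner, and this will be enough.

\section{Quantum graphs}\label{sec:graphs}

\subsection{Vertex conditions}

Each edge gives two directed edges, or \emph{bonds}, $\alpha$ and
$\overline\alpha$. For a function $f$ on $\Gamma$, let
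$F,F'\in\mathbb C^{2E}$ list its value and its outgoing derivative at the
starting point of each bond. The \emph{scale-invariant} vertex conditions
are
\begin{equation}\label{bc}
 PF=0,\qquad QF'=0,\qquad Q=1-P,
\end{equation}
where $P=\bigoplus_vP_v$ is an orthogonal projector with one block for
each vertex. (Self-adjoint conditions select a $2E$-dimensional space of
pairs $(F,F')$ on which the boundary form vanishes \cite{KSc}. If this
space is invariant under $(F,F')\mapsto(F,\rho F')$ for $\rho>0$, it is
a product of two subspaces of $\mathbb C^{2E}$, which must then be
orthogonal complements.) We put $p=\rank P$; this is the number of
conditions that involve no derivatives. The Laplacian $H$ is defined on
the functions in $\bigoplus_eH^2(e)$ that satisfy \eqref{bc}.

Identify each edge with $[0,L_e]$, and let $A$ be the closed operator
$Af=f'$ on the functions in $\bigoplus_eH^1(e)$ with $PF=0$. For
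$g\in\bigoplus_eH^1(e)$, let $G\in\mathbb C^{2E}$ have the entries
$g_e(0)$ and $-g_e(L_e)$ at the two ends of $e$. Integration by parts
gives
\[
 \langle f',g\rangle+\langle f,g'\rangle=-\langle F,G\rangle .
\]
Hence $A^*g=-g'$ on the functions in $\bigoplus_eH^1(e)$ with $QG=0$.
For $g=f'$ we have $G=F'$, so $H=A^*A$. The operators $H$ and $H'=AA^*$
are self-adjoint and nonnegative, and act as $-\rmd^2/\rmd x^2$ on each
edge. Their domains lie in $\bigoplus_eH^1(e)$, so their resolvents are
compact and each has an orthonormal basis of eigenfunctions. The spaces
$\ker H=\ker A$ and $\ker H'=\ker A^*$ consist of functions constant on
each edge. Their dimensions are denoted by $N_0$ and $N_0^*$, so that
$\ind A=N_0-N_0^*$.

\subsection{Scattering matrices}

Near the vertices, a wave $a\rme^{-\rmi kx}+b\rme^{\rmi kx}$ with
$a,b\in\mathbb C^{2E}$, $k\ne0$ and $x$ the outgoing coordinate satisfies
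\eqref{bc} exactly when $P(a+b)=0$ and $Q(b-a)=0$. This says that
$b=\sigma a$, where $\sigma=Q-P$ is the \emph{vertex scattering matrix}.
The \emph{global scattering matrix} is $S=\sigma J$, where $J$ reverses
bonds: $(Ja)_\alpha=a_{\overline\alpha}$. Therefore
\begin{equation}\label{trS}
 \sum_\alpha S_{\alpha\overline\alpha}=\Tr\sigma=2E-2p .
\end{equation}

\subsection{Indexes of quantum graph operators}

The index is found by counting dimensions. We need only the operator
$A$, but the general formula of \cite{FKW} takes no longer to prove.
(See \cite{Post} for another approach to $\ind A$.)

\begin{proposition}\label{P:count}
Let $T=\sum_{j=0}^mc_j(x)\,\rmd^{m-j}/\rmd x^{m-j}$ have bounded
measurable coefficients, with $c_0$ continuous and nowhere zero on each
closed edge. Its restriction $T_1\colon Y\to L^2(\Gamma)$ to a closed
subspace $Y$ of codimension $p$ in $X=\bigoplus_eH^m(e)$ is Fredholm of
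index $mE-p$. In particular, $\ind A=E-p$.
\end{proposition}

\begin{proof}
Solving initial value problems on each edge shows that $T$ maps $X$ onto
$L^2(\Gamma)$ with a kernel of dimension $mE$. The natural map
$\ker T\to X/Y$ has kernel $\ker T_1$ and cokernel
$X/(Y+\ker T)\cong L^2(\Gamma)/\ran T_1$. Being a map from a space of
dimension $mE$ to one of dimension $p$, it has index $mE-p$. The range of
the bounded operator $T_1$ is closed because its codimension is finite.
\end{proof}

\section{Heat kernel and index}\label{sec:index}

We first pair the eigenfunctions in the usual way. If $Hf=k^2f$ with
$k>0$, then $g=Af/k$ satisfies $A^*g=kf$, $H'g=k^2g$ and $\|g\|=\|f\|$.
The same holds with the roles of $A$ and $A^*$ exchanged, so $A/k$ maps
$\ker(H-k^2)$ unitarily onto $\ker(H'-k^2)$. We may therefore fix
orthonormal eigenbases of $H$ and $H'$ whose members, apart from the zero
modes, fall into pairs $(f,g)$ with
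\begin{equation}\label{pair}
 f'=kg,\qquad g'=-kf .
\end{equation}
Below, $u$ runs through the first basis and then through the second, and
$k_u^2$ is its eigenvalue. For $r\ge0$ define
\[
 w_r(k)=\int_{-r/2}^{r/2}\cos ky\,\rmd y=\frac{\sin(kr/2)}{k/2},
 \qquad W(r)=\sum_uw_r(k_u)^2,
\]
where $w_r(0)=r$.

\begin{proposition}\label{P:sum}
One has
\begin{align}
 W(r)&=2Lr &&\text{for } r\le\ell,\label{sumrule}\\
 |W(r)-2Lr|&\le 2Lr^2/\ell &&\text{for } r>\ell.\label{growth}
\end{align}
\end{proposition}

\begin{proof}
Let $r\le\ell$, and let $z_e$ be the midpoint of the edge $e$. Since
$-u''=k_u^2u$, we have $u(z_e+y)+u(z_e-y)=2u(z_e)\cos k_uy$. So the
integral of $u$ over $[z_e-r/2,z_e+r/2]$ is $w_r(k_u)u(z_e)$. The
indicator function of this interval has squared norm $r$, and Parseval's
identity in each of the two bases gives
\[
 \sum_uw_r(k_u)^2\,|u(z_e)|^2=2r .
\]
Multiply by $L_e$ and sum over the edges:
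\begin{equation}\label{parseval}
 \sum_uw_r(k_u)^2M(u)=2Lr,\qquad M(u)=\sum_eL_e|u(z_e)|^2 .
\end{equation}
A zero mode is constant on each edge, so it has $M(u)=\|u\|^2=1$. For a
pair \eqref{pair}, the function $|f|^2+|g|^2$ is constant on each edge,
so $M(f)+M(g)=\|f\|^2+\|g\|^2=2$. As $f$ and $g$ have the same
eigenvalue, every $M(u)$ in \eqref{parseval} can be replaced by $1$. This
is \eqref{sumrule}.

For $r>\ell$, put $q=\lceil r/\ell\rceil$. From
$|\sin q\theta|\le q|\sin\theta|$ and \eqref{sumrule},
\[
 0\le W(r)\le q^2W(r/q)=2Lqr\le2Lr+2Lr^2/\ell,
\]
which implies \eqref{growth}.
\end{proof}

\begin{theorem}\label{T:main}
Let $\Gamma$ be a compact quantum graph with scale-invariant vertex
conditions. Then, as $t\to0$,
\begin{equation}\label{main}
 \Tr K=\frac{L}{\sqrt{4\pi t}}+\frac12\ind A
 +O\bigl(t^{-3/2}\rme^{-\ell^2/4t}\bigr),
\end{equation}
and for all $t>0$
\begin{equation}\label{index}
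 \ind A=\Tr K-\Tr K'=E-p=\frac12\sum_\alpha S_{\alpha\overline\alpha}\,.
\end{equation}
In particular, the constant term of $\Tr K$ is
$\frac14\sum_\alpha S_{\alpha\overline\alpha}$.
\end{theorem}

\begin{proof}
Let $\gamma(r)=(4\pi t)^{-1/2}\rme^{-r^2/4t}$. As a function of $r$,
$w_r(k)^2$ vanishes to second order at $0$ and has second derivative
$2\cos kr$. Integrating by parts twice, we find
\[
 \int_0^\infty\gamma''(r)\,w_r(k)^2\,\rmd r
 =2\int_0^\infty\gamma(r)\cos kr\,\rmd r=\rme^{-tk^2},
 \qquad
 \int_0^\infty\gamma''(r)\,r\,\rmd r=\gamma(0).
\]
Sum the first identity over $k=k_u$ and subtract $2L$ times the second.
By Proposition~\ref{P:sum}, $|\gamma''|W$ is integrable, so Fubini's
theorem applies and both traces are finite. By \eqref{sumrule}, the
interval $[0,\ell]$ contributes nothing:
\begin{equation}\label{plus}
 \Tr K+\Tr K'-\frac{2L}{\sqrt{4\pi t}}
 =\int_\ell^\infty\gamma''(r)\bigl(W(r)-2Lr\bigr)\,\rmd r .
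\end{equation}
By \eqref{growth}, the right side is at most
$(2L/\ell)\int_\ell^\infty r^2|\gamma''|\,\rmd r$ in absolute value. This
Gaussian tail is $O(t^{-3/2}\rme^{-\ell^2/4t})$; see \eqref{tail} for an
explicit bound. In the difference of the traces the pairs \eqref{pair}
cancel, leaving
\begin{equation}\label{minus}
 \Tr K-\Tr K'=N_0-N_0^*=\ind A .
\end{equation}
Half the sum of \eqref{plus} and \eqref{minus} is \eqref{main}. The other
equalities in \eqref{index} are Proposition~\ref{P:count} and
\eqref{trS}.
\end{proof}

\subsection{The Euler characteristic}

Kirchhoff conditions require $f$ to be continuous and its outgoing
derivatives to have sum zero at each vertex. Thus each $\ker P_v$ is
spanned by $(1,\dots,1)$, and $p=2E-V$. The dual operator $H'$ is the
anti-Kirchhoff Laplacian on $1$-forms $g\,\rmd x$.

\begin{corollary}
For Kirchhoff conditions, $\ind A=V-E$, and the constant terms of $\Tr K$
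and $\Tr K'$ are $\frac12(V-E)$ and $-\frac12(V-E)$. If $\Gamma$ has $C$
components, then $N_0=C$ and $N_0^*=E-V+C$.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{T:main}, and note that $\ker A$ consists of the
functions constant on each component.
\end{proof}

\section{Relation to the secular determinant}\label{sec:secular}

Let $D$ be the diagonal matrix of bond lengths. The secular determinant
is $\det(S\rme^{\rmi kD}-1)$, and $\tilde N$ denotes the order of its
zero at $k=0$. In \cite{FKW} this number is extracted from the constant
term by means of the trace formula. It can also be found by linear
algebra, as in \cite{KN,BES}. We include a short version of that
argument for completeness.

\begin{proposition}
$\tilde N=N_0+N_0^*=2N_0-E+p$.
\end{proposition}

\begin{proof}
Let $\Pi$ be the orthogonal projector onto $Z=\ker(S-1)$. Since $S$ is
unitary, $\Pi S=\Pi$, and so
$\Pi(S\rme^{\rmi kD}-1)=\rmi k\Pi D+O(k^2)$. Write the matrix
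$S\rme^{\rmi kD}-1$ in a basis adapted to $Z\oplus Z^\perp$, divide its
first $\dim Z$ rows by $k$, and let $k\to0$. The limit is block
triangular. Its diagonal blocks $\rmi\Pi D|_Z$ and $(S-1)|_{Z^\perp}$ are
invertible, the former because $D>0$. Hence $\tilde N=\dim Z$.

Because $\sigma^2=J^2=1$, the space $Z=\{a:\sigma a=Ja\}$ is invariant
under $J$. It thus splits into the two subspaces on which
$\sigma a=Ja=\pm a$. With the plus sign, these equations say that $a$ is
the vector $F$ of an edgewise constant function with $PF=0$. With the
minus sign, they say that $a$ is the vector $G$ of such a function with
$QG=0$. So $\dim Z=N_0+N_0^*$, and $N_0^*=N_0-E+p$ by
Proposition~\ref{P:count}.
\end{proof}

\section{Conclusions and additional remarks}\label{sec:concl}

The constant term is half the index because the combined spectrum of
$A^*A$ and $AA^*$ obeys the sum rule \eqref{sumrule}, exactly as the
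spectrum of a circle of length $2L$ does. Three further comments are in
order.

\begin{itemize}
\item The remainder is uniform in the graph and in the vertex conditions.
For $t\le\ell^2/2$ we have $\gamma''\ge0$ on $[\ell,\infty)$ and
$\int_\ell^\infty\gamma\,\rmd r\le\int_\ell^\infty(r/\ell)\gamma\,\rmd r
\le\ell\gamma(\ell)$. Hence
\begin{equation}\label{tail}
 \int_\ell^\infty r^2|\gamma''|\,\rmd r
 =\Bigl(\frac{\ell^3}{2t}+2\ell\Bigr)\gamma(\ell)
  +2\int_\ell^\infty\gamma\,\rmd r
 \le\ell\Bigl(4+\frac{\ell^2}{2t}\Bigr)\gamma(\ell),
\end{equation}
and the error in \eqref{main} is at most $L(4+\ell^2/2t)\gamma(\ell)$.
A single Kirchhoff loop of length $\ell$ shows that the exponent
$\ell^2/4t$ cannot be improved in general.

\item The vertex conditions enter the proof of \eqref{main} only through
the factorization $H=A^*A$. The block structure of $P$ is never used, so
nonlocal conditions are covered as well.

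\item Theorem~\ref{T:main} gives the whole expansion of $\Tr K$ in powers
of $t$. The exponentially small periodic-orbit terms, which play no part
in the index theorem, are bounded here rather than computed. For their
exact form see \cite{Roth,KPS}.
\end{itemize}

\begin{thebibliography}{99}

\bibitem{BHW} G.~Berkolaiko, J.~M. Harrison and J.~H. Wilson,
Mathematical aspects of vacuum energy on quantum graphs,
\emph{J. Phys. A} \textbf{42} (2009) 025204.

\bibitem{BK} G.~Berkolaiko and P.~Kuchment, \emph{Introduction to Quantum
Graphs}, Amer. Math. Soc., 2013.

\bibitem{BER} J.~Bolte, S.~Egger and R.~Rueckriemen, Heat-kernel and
resolvent asymptotics for Schr\"odinger operators on metric graphs,
arXiv:1406.1045.

\bibitem{BES} J.~Bolte, S.~Egger and F.~Steiner, Zero modes of quantum
graph Laplacians and an index theorem, arXiv:1311.5485.

\bibitem{BE} J.~Bolte and S.~Endres, The trace formula for quantum graphs
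with general self adjoint boundary conditions, \emph{Ann. Henri
Poincar\'e} \textbf{10} (2009) 189--223.

\bibitem{BHJ} D.~Borthwick, E.~M. Harrell II and K.~Jones, The heat
kernel on the diagonal for a compact metric graph, arXiv:2204.06619.

\bibitem{FKW} S.~A. Fulling, P.~Kuchment and J.~H. Wilson, Index theorems
for quantum graphs, \emph{J. Phys. A} \textbf{40} (2007) 14165--14180;
arXiv:0708.3456.

\bibitem{Ilin} V.~A. Il'in, \emph{Spectral Theory of Differential
Operators}, Consultants Bureau, 1995.

\bibitem{KPS} V.~Kostrykin, J.~Potthoff and R.~Schrader, Heat kernels on
metric graphs and a trace formula, \emph{Contemp. Math.} \textbf{447}
(2007) 175--198.

\bibitem{KSc} V.~Kostrykin and R.~Schrader, Kirchhoff's rule for quantum
wires, \emph{J. Phys. A} \textbf{32} (1999) 595--630.

\bibitem{KSm} T.~Kottos and U.~Smilansky, Periodic orbit theory and
spectral statistics for quantum graphs, \emph{Ann. Phys.} \textbf{274}
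(1999) 76--124.

\bibitem{Kurasov} P.~Kurasov, Graph Laplacians and topology,
\emph{Ark. Mat.} \textbf{46} (2008) 95--111.

\bibitem{KN} P.~Kurasov and M.~Nowaczyk, Geometric properties of quantum
graphs and vertex scattering matrices, \emph{Opuscula Math.} \textbf{30}
(2010) 295--309.

\bibitem{LS} C.~L\'ena and A.~Serio, Concrete method for recovering the
Euler characteristic of quantum graphs, \emph{J. Phys. A} \textbf{53}
(2020) 275201.

\bibitem{MS} H.~P. McKean and I.~M. Singer, Curvature and the eigenvalues
of the Laplacian, \emph{J. Differential Geom.} \textbf{1} (1967) 43--69.

\bibitem{Polya} G.~P\'olya, Remarks on characteristic functions,
\emph{Proc. Berkeley Symp. Math. Statist. Probab.}, Univ. of California
Press, 1949, 115--123.

\bibitem{Post} O.~Post, First order approach and index theorems for
discrete and metric graphs, arXiv:0708.3707.

\bibitem{Roth} J.-P. Roth, Le spectre du laplacien sur un graphe,
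\emph{Th\'eorie du potentiel}, Lecture Notes in Math. \textbf{1096},
Springer, 1984, 521--539.

\bibitem{Rue} R.~Rueckriemen, Heat trace asymptotics for quantum graphs,
arXiv:1212.2840.

\end{thebibliography}

\end{document}
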